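\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[The large sieve for periods of Maa{\ss} forms]{A Short Proof of the Large Sieve Inequalities for Periods of Maa{\ss} Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the large sieve inequalities of Lekkas and Voskou for hyperbolic periods of Maa{\ss} forms. It covers every cofinite Fuchsian group, includes the continuous spectrum, and is uniform in the weight. Integration by parts and Bessel's inequality bound the periods in a spectral interval of length one, and a Taylor expansion then reduces the theorem to the classical large sieve. No trace formula, inversion formula or special function is needed.
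\end{abstract}
\maketitle

\section{Introduction}
The large sieve controls the values of an exponential sum at well-spaced points by the $\ell^2$-norm of its coefficients. For integer frequencies it takes the following form, whose short proof we recall in Section \ref{sieveproof}.

\begin{theorem}[Classical large sieve, \cite{bombieri,gallagher}]\label{classical}
Let $M\geq1$ and $\eta>0$. If the mutual distances of $\alpha_1,\dots,\alpha_R\in\mathbb{R}/\mathbb{Z}$ are at least $\eta$, then all complex numbers $c_n$ satisfy
$$\sum_{\nu=1}^R\Big|\sum_{|n|\leq M}c_ne^{2\pi in\alpha_\nu}\Big|^2\ll\big(M+\eta^{-1}\big)\sum_{|n|\leq M}|c_n|^2 .$$
\end{theorem}

Chamizo \cite{chamizo1} found an analogue in which the frequencies come from the spectrum of a hyperbolic surface. Let $\Gamma\subset\mathrm{PSL}_2(\mathbb{R})$ be a Fuchsian group of the first kind, by which we mean, as in \cite{iwaniec}, one of finite covolume. On the upper half-plane $\mathbb{H}$, the Laplacian of weight $2m$ is
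$$D_m=y^2(\partial_x^2+\partial_y^2)-2imy\partial_x .$$
Let $(u_{0,j})_j$ be a maximal orthonormal system of eigenfunctions of $-D_0$ in $L^2(\Gamma\backslash\mathbb{H})$, with eigenvalues $\lambda_j=1/4+t_j^2$, where $\operatorname{Im}t_j\geq0$. Let $E_{\mathfrak{a},0}(z,s)$ be the Eisenstein series of the cusp $\mathfrak{a}$. Given $T>1$, complex numbers $a_j$ and functions $a_{\mathfrak{a}}\in L^2[-T,T]$, put
$$\|\mathbf{a}\|_*^2=\sum_{|t_j|\leq T}|a_j|^2+\frac{1}{4\pi}\sum_{\mathfrak{a}}\int_{-T}^{T}|a_{\mathfrak{a}}(t)|^2\,dt .$$
Chamizo's inequality concerns the sum of $a_jx^{it_j}u_{0,j}(z)$ over $|t_j|\leq T$, together with its Eisenstein part. For $\delta$-spaced points $x\in[X,2X]$, it bounds the sum of the squared moduli by $O\big((T^2+XT\delta^{-1})\|\mathbf{a}\|_*^2\big)$. It leads to mean square estimates for the error in counting orbit points near a point \cite{chamizo2} or near a geodesic \cite{chatzakos}.

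When one counts geodesics near a geodesic, the values $u_{0,j}(z)$ give way to periods. Let $l$ be a closed geodesic of length $L$. As in \cite{lv}, the group is conjugated so that it contains $z\mapsto e^Lz$ and $l$ is the segment from $i$ to $ie^L$. Forms of higher weight are obtained from the raising operators $K_m=iy\partial_x+y\partial_y+m$ by
$$u_{m+1,j}=\frac{iK_mu_{m,j}}{\sqrt{\lambda_j+m^2+m}},\qquad
E_{\mathfrak{a},m+1}(z,s)=\frac{iK_mE_{\mathfrak{a},m}(z,s)}{\sqrt{s(1-s)+m^2+m}},$$
where $s=1/2+it$. If $\lambda_j=0$, we set $u_{m,j}=0$ for $m\geq1$. The \emph{periods} are
$$\hat u_{m,j}=\int_1^{e^L}u_{m,j}(iy)\,\frac{dy}{y},\qquad
\hat E_{\mathfrak{a},m}(s)=\int_1^{e^L}E_{\mathfrak{a},m}(iy,s)\,\frac{dy}{y}.$$
Our aim is a simple proof of the following result.

\begin{theorem}[Lekkas--Voskou, {\cite[Theorem 3]{lv}}]\label{main}
Let $T,X>1$ and $\delta>0$, and let $x_1,\dots,x_R\in[X,2X]$ have mutual distances greater than $\delta$. For every integer $m\geq0$,
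\begin{multline*}
\sum_{\nu=1}^R\Big|\sum_{|t_j|\leq T}a_jx_\nu^{it_j}\hat u_{m,j}+\frac{1}{4\pi}\sum_{\mathfrak{a}}\int_{-T}^{T}a_{\mathfrak{a}}(t)x_\nu^{it}\hat E_{\mathfrak{a},m}(1/2+it)\,dt\Big|^2\\
\ll\big(T+X\delta^{-1}\big)\|\mathbf{a}\|_*^2 ,
\end{multline*}
with an implied constant depending only on $\Gamma$ and $l$.
\end{theorem}

\begin{remark}
The eigenvalues $\lambda_j<1/4$ are included. The sign of their imaginary parameters $t_j$ is not specified in \cite{lv}, but some convention is needed. If the constant eigenfunction had $t_j=-i/2$, that term alone would violate the inequality for $m=0$, $R=1$, $T=2$ and $\delta=X\to\infty$. For an arbitrary choice of signs, our proof gives the same bound with $|a_jX^{it_j}|$ in place of $|a_j|$ in $\|\mathbf{a}\|_*$.
\end{remark}

Voskou \cite{voskou} applied Theorem \ref{main} to the mean square error in counting geodesic segments. The only earlier proof known to us is that of \cite{lv}, which follows Chamizo's duality argument. It evaluates the resulting oscillating spectral sums by two relative trace formulae from \cite{lekkas,voskou}. It then inverts two hypergeometric transforms, estimates the inverse transforms of Gaussian test functions, and sums over double cosets by means of a counting theorem.

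All of these steps can be omitted. The only property of the periods that matters is that their total square mass in a spectral interval of length one is bounded (Proposition \ref{window}). For $m=0$ on a compact surface, this bound is a known consequence of the Kuznecov sum formula; see Good \cite{good}, Hejhal \cite{hejhal} and Zelditch \cite{zelditch}. We do not use those results. We prove the bound directly, by expressing all the periods of weight $0$ in such an interval through inner products with the same two bounded functions, and likewise in weight $2$.

Several ingredients are borrowed. Averaging an eigenfunction parallel to $l$, and testing it against a function of the distance from $l$, is the method of Huber \cite{huber}. He obtained the long-interval bound $\sum_{|t_j|\leq T}|\hat u_{0,j}|^2\ll T$, which was extended to Eisenstein series in \cite{chatzakos} and to $m=1$ in \cite{voskou}. Replacing the eigenvalue by a constant across a unit interval is a familiar device for spectral clusters; see for instance \cite{xu}. The reduction to $m=0,1$ is the one in \cite{lv}, and we reprove it in Lemma \ref{weights}. The passage to integer frequencies by a Taylor expansion goes back to Duffin and Eachus \cite{duffin}. The proof of Theorem \ref{classical} is Gallagher's \cite{gallagher}. The Sobolev inequality behind it was recently used in \cite{dimakis,voskoumax} for hyperbolic counting at almost every base point.

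\subsection{Preliminaries}
Implied constants depend at most on $\Gamma$ and $l$. We treat the discrete and continuous spectra together. Let $\Omega$ be the disjoint union of the set of indices $j$, with counting measure, and of one real line for each cusp, with measure $dt/4\pi$. Call the resulting measure $d\omega$. A point $\omega\in\Omega$ carries a parameter $t$, an eigenvalue $\lambda=1/4+t^2$, forms $\phi_m$ equal to $u_{m,j}$ or to $E_{\mathfrak{a},m}(\cdot,1/2+it)$, and their periods $\hat\phi_m$. We suppress $\omega$ from this notation.

We need two standard facts from the spectral theorem \cite[Theorems 4.7 and 7.3]{iwaniec}. First, the nonzero values of $\lambda$ are bounded below by a positive constant. Second, Bessel's inequality
\begin{equation}\label{bessel}
\int_\Omega|\langle\phi_0,F\rangle|^2\,d\omega\leq\langle F,F\rangle
\end{equation}
holds for bounded measurable $F$ of compact support on $\Gamma\backslash\mathbb{H}$. The inner product is taken with respect to $d\mu=y^{-2}dx\,dy$.

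We use the coordinates $(u,r)\in\mathbb{R}^2$ given by
$$x=-e^u\tanh r,\qquad y=e^u/\cosh r ,$$
so that $r$ is the signed distance from the imaginary axis. The hyperbolic metric is $dr^2+\cosh^2r\,du^2$, and therefore
$$d\mu=\cosh r\,du\,dr,\qquad D_0=\partial_r^2+\tanh r\,\partial_r+(\cosh r)^{-2}\partial_u^2 .$$
On $r=0$ we have $y\partial_y=\partial_u$ and $y\partial_x=-\partial_r$. The operators $K_m$ commute with dilations, so every $\phi_m$ has period $L$ in $u$.

\subsection{Summary}
In Section \ref{formulae} we write $\hat\phi_0$ and $\hat\phi_1$ as integrals over a strip adjacent to $l$, and bound the other periods by these two. In Section \ref{estimates} we apply \eqref{bessel} to these integrals to get the estimate in unit intervals. In Section \ref{sieveproof} we prove Theorem \ref{classical} and deduce Theorem \ref{main}.

\section{Formulae for the Periods}\label{formulae}
Fix $\omega\in\Omega$. For a continuous function $h:[0,1]\to\mathbb{R}$, define
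$$p(r)=\int_0^L\phi_0(u,r)\,du,\qquad B(h)=\int_0^1p(r)h(r)\cosh r\,dr .$$
We integrate the equation $D_0\phi_0=-\lambda\phi_0$ over $0\leq u\leq L$, and do the same with the equation $\sqrt\lambda\,\phi_1=(\partial_r+i\partial_u)\phi_0$, valid on $r=0$. The $u$-derivatives disappear by periodicity, leaving
\begin{equation}\label{ode}
p''+p'\tanh r+\lambda p=0,\qquad p(0)=\hat\phi_0,\qquad p'(0)=\sqrt\lambda\,\hat\phi_1 .
\end{equation}

\begin{lemma}\label{green}
For every $N\geq1$ there are continuous functions $f_0,f_1,h_0,h_1:[0,1]\to\mathbb{R}$, independent of $\omega$ and bounded by an absolute constant, such that
$$\hat\phi_0=B(h_0)+\frac{\lambda-N^2}{N}B(f_0),\qquad
\frac{\sqrt\lambda}{N}\,\hat\phi_1=B(h_1)+\frac{\lambda-N^2}{N}B(f_1).$$
\end{lemma}
\begin{proof}
Let $\chi(r)=(1-r^2)^2$, $\psi_0=-\sin$ and $\psi_1=\cos$. For $m=0,1$, set
$$f_m(r)=\chi(r)\psi_m(Nr),\qquad h_m=N^{-1}\big(f_m''+f_m'\tanh r+N^2f_m\big).$$
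Clearly $|f_m|\leq1$. Since $\psi_m''=-\psi_m$, the terms containing $N^2$ cancel, and
$$h_m=(2\chi'+\chi\tanh r)\,\psi_m'(Nr)+N^{-1}(\chi''+\chi'\tanh r)\,\psi_m(Nr)$$
is bounded as well. By \eqref{ode},
$$\big((pf_m'-p'f_m)\cosh r\big)'=p\,\big(f_m''+f_m'\tanh r+\lambda f_m\big)\cosh r .$$
Integrating over $[0,1]$ and using $f_m(1)=f_m'(1)=0$, we obtain
$$p'(0)f_m(0)-p(0)f_m'(0)=N\,B(h_m)+(\lambda-N^2)B(f_m).$$
The left side is $N\hat\phi_0$ for $m=0$ and $\sqrt\lambda\,\hat\phi_1$ for $m=1$. Divide by $N$.
\end{proof}

\begin{lemma}\label{weights}
For every $m\geq0$ we have $|\hat\phi_{m+2}|\leq|\hat\phi_m|$.
\end{lemma}
\begin{proof}
We may assume $\lambda>0$, since otherwise $\phi_{m+2}=0$. Expanding the operators gives
$$D_{m+1}K_m=K_mD_m,\qquad K_{m+1}K_m+D_m-m(m+1)=2y\partial_yK_m .$$
The first identity shows inductively that $D_m\phi_m=-\lambda\phi_m$. Put $\kappa_m=\sqrt{\lambda+m^2+m}$, so that $K_m\phi_m=-i\kappa_m\phi_{m+1}$. Applying the second identity to $\phi_m$ and dividing by $-\kappa_m$ gives
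$$\kappa_{m+1}\phi_{m+2}+\kappa_m\phi_m=2iy\partial_y\phi_{m+1}.$$
On $l$ the right side is $2i\partial_u\phi_{m+1}$, which has integral zero. Hence $\kappa_{m+1}\hat\phi_{m+2}=-\kappa_m\hat\phi_m$, and the claim follows from $0<\kappa_m<\kappa_{m+1}$.
\end{proof}

\section{Estimates for the Periods}\label{estimates}
We now let $\omega$ vary, and begin with the mean square of $B(h)$.

\begin{lemma}\label{strip}
Every continuous $h:[0,1]\to\mathbb{R}$ satisfies
$$\int_\Omega|B(h)|^2\,d\omega\ll\max|h|^2 .$$
\end{lemma}
\begin{proof}
Let $H:\mathbb{H}\to\mathbb{R}$ equal $h(r)$ on the compact set $Q=\{0\leq u\leq L,\ 0\leq r\leq1\}$ and vanish elsewhere. Put $F(z)=\sum_{\gamma\in\Gamma}H(\gamma z)$. For each $z$, the number of nonzero terms is at most $\#\{\gamma\in\Gamma:\gamma Q\cap Q\neq\emptyset\}$, which is finite because $\Gamma$ acts properly discontinuously. Thus $F\ll\max|h|$, and $F$ is supported in the image of $Q$ in $\Gamma\backslash\mathbb{H}$. Unfolding gives $\langle\phi_0,F\rangle=\int_Q\phi_0H\,d\mu=B(h)$. Now apply \eqref{bessel}.
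\end{proof}

Partition $\Omega$ into the sets
$$\Omega_n=\{\omega\in\Omega:\ n-1/2\leq\operatorname{Re}t<n+1/2\},\qquad n\in\mathbb{Z}.$$
An imaginary parameter has $|t|\leq1/2$ and belongs to $\Omega_0$. So $|t-n|\leq1/2$ throughout $\Omega_n$.

\begin{proposition}\label{window}
Uniformly in $n\in\mathbb{Z}$ and $m\geq0$,
$$\int_{\Omega_n}|\hat\phi_m|^2\,d\omega\ll1 .$$
\end{proposition}
\begin{proof}
By Lemma \ref{weights} we may assume $m\in\{0,1\}$. Take $N=|n|+1$. On $\Omega_n$ we have $N-3/2\leq\sqrt\lambda\leq N$, and so $|\lambda-N^2|\leq3N$. If $\lambda\neq0$, then $\lambda\gg1$ and hence $N\leq\sqrt\lambda+3/2\ll\sqrt\lambda$. If $\lambda=0$, then $\hat\phi_1=0$. In all cases Lemma \ref{green} gives
$$|\hat\phi_m|^2\ll|B(h_m)|^2+|B(f_m)|^2\qquad\text{on }\Omega_n .$$
As $h_m$ and $f_m$ are uniformly bounded and independent of $\omega$, Lemma \ref{strip} shows that the integral of the right side is $O(1)$.
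\end{proof}

\section{Proof of the Sieve Inequality}\label{sieveproof}
We first recall Gallagher's argument for integer frequencies.

\begin{proof}[Proof of Theorem \ref{classical}]
Since $M\geq1$, we may assume $\eta\leq1$. Let $P(\alpha)=\sum_{|n|\leq M}c_ne^{2\pi in\alpha}$. The fundamental theorem of calculus, applied to $|P|^2$, gives
$$|P(\alpha_\nu)|^2\leq\int_{\alpha_\nu}^{\alpha_\nu+\eta}\big(\eta^{-1}|P|^2+2|PP'|\big)\,d\alpha .$$
These arcs do not overlap in $\mathbb{R}/\mathbb{Z}$. By Cauchy--Schwarz and Parseval, the sum over $\nu$ is therefore at most
\[\eta^{-1}\|P\|_2^2+2\|P\|_2\|P'\|_2\leq\big(\eta^{-1}+4\pi M\big)\sum_{|n|\leq M}|c_n|^2 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Regard the coefficients $a_j$ and $a_{\mathfrak{a}}(t)$ as one function $a$ on $\Omega$, equal to zero for $|t|>T$. Then $\|\mathbf{a}\|_*^2=\int_\Omega|a|^2\,d\omega$, and we must bound $\sum_\nu|S_\nu|^2$, where
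$$S_\nu=\int_\Omega a\,x_\nu^{it}\,\hat\phi_m\,d\omega .$$
Put $\theta_\nu=\log(x_\nu/X)\in[0,\log2]$. On $\Omega_n$, write $x_\nu^{it}=X^{it}e^{in\theta_\nu}e^{i(t-n)\theta_\nu}$ and expand the last factor in its Taylor series, which converges uniformly there. This gives
\begin{equation}\label{taylor}
S_\nu=\sum_{k=0}^\infty\frac{(i\theta_\nu)^k}{k!}\sum_{|n|\leq2T}c_{n,k}\,e^{in\theta_\nu},\qquad
c_{n,k}=\int_{\Omega_n}a\,X^{it}(t-n)^k\hat\phi_m\,d\omega .
\end{equation}
We have $|X^{it}|\leq1$ and $|t-n|\leq1/2$. So Cauchy--Schwarz and Proposition \ref{window} give, uniformly in $k$ and $m$,
\begin{equation}\label{coefficients}
\sum_n|c_{n,k}|^2\leq\sum_n\int_{\Omega_n}|a|^2\,d\omega\int_{\Omega_n}|\hat\phi_m|^2\,d\omega\ll\|\mathbf{a}\|_*^2 .
\end{equation}
The points $\theta_\nu/2\pi$ lie in $[0,1/2]$, and $|\theta_\nu-\theta_\mu|\geq|x_\nu-x_\mu|/(2X)$. Their mutual distances in $\mathbb{R}/\mathbb{Z}$ are thus at least $\eta=\delta/(4\pi X)$. Apply the triangle inequality in $\mathbb{C}^R$ to \eqref{taylor}, using $|\theta_\nu|\leq1$, and then Theorem \ref{classical} and \eqref{coefficients}:
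\begin{align*}
\Big(\sum_{\nu=1}^R|S_\nu|^2\Big)^{1/2}
&\leq\sum_{k=0}^\infty\frac1{k!}\Big(\sum_{\nu=1}^R\Big|\sum_{|n|\leq2T}c_{n,k}\,e^{in\theta_\nu}\Big|^2\Big)^{1/2}\\
&\ll\big(T+X\delta^{-1}\big)^{1/2}\|\mathbf{a}\|_* .
\end{align*}
Squaring proves the theorem.
\end{proof}

\end{document}
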